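\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,text={15cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[itemize]{parsep=0pt,topsep=2pt}
\setlist[enumerate]{parsep=0pt,topsep=2pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\tree}{\mathsf{sup}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\elem}{\preccurlyeq}

\begin{document}

\title{\sffamily\bfseries Con(ZF) by a Skolem hull:\\[0.3ex]
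  \normalfont\sffamily\large a short proof in type theory with excluded middle and no choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carneiro has shown that the type theory of Lean, with two predicative
universes and no axioms, derives the consistency of $\ZF$ from excluded
middle. We give a short proof. Suppose that no level $V_\rho$ of the
sets-as-trees is a model of $\ZF$. By well-founded recursion on the initial
segments of the ordinals, given as predicates, we turn every segment into
a set. The step of the recursion is the textbook construction of an
elementary substructure in $\omega$ rounds, with the recursive calls doing
the work of Replacement. This hull must exhaust the segment, since
otherwise it is a model by a lemma of Montague and Vaught. At the segment
of all ordinals we obtain the Burali-Forti paradox. The proof uses no
specification trees and no coding of formulas as sets, and the recursion
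treats successors and limits alike. The conclusion is also sharper: in
place of a dichotomy between two models, $V_\rho$ is a model of $\ZF$ for
arbitrarily large $\rho$.
\end{abstract}

\section{Introduction}

\paragraph{The question.}
In the Calculus of Inductive Constructions, Aczel's well-founded trees
form a type $\V$ that models Zermelo set theory \cite{aczel78,werner97}.
The difficulty lies with Replacement. A set is built from a function
listing its elements, whereas the hypothesis of Replacement is a
proposition, from which no function can be read off. The classical remedy
is to assume a choice or description operator \cite{werner97,carneiro19}.
Carneiro recently proved that the consistency of $\ZF$ can be had without
one.

\begin{theorem}[{\cite[Theorem~1.1]{carneiro26}}]\label{thm:orig}
Work in the type theory of Lean~4 with the universes $\Prop$, $\Type_0$,
$\Type_1$ and without axioms. Excluded middle implies $\Con(\ZF)$. More
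precisely, it implies at least one of the following.
\begin{enumerate}
\item Each relation $\V\to\V\to\Prop$ that is functional on a set has an
  image in $\V$, and so $\V$ models second-order $\ZF$.
\item For some limit ordinal $\rho>\omega$, the level $V_\rho$ contains the image
  of each of its elements under each function definable over $V_\rho$ with
  parameters, and so $V_\rho$ models $\ZF$.
\end{enumerate}
\end{theorem}

The proof in \cite{carneiro26} runs a recursion on paths of labels. It
develops a theory of coherent assignments of ordinals to paths, glues such
assignments together, and generates them by a rule with separate clauses
for successors, for $\omega$, and for limits reached by a coded definable
function. How much of this is needed?

\paragraph{The result.}
Call an ordinal $\rho$ as in (2) \emph{worldly}. We prove the following from
the definition of $\V$, using no lemma of \cite{carneiro26}.

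\begin{theorem}\label{thm:main}
In the same type theory, excluded middle implies that above every ordinal
of $\V$ there is a worldly ordinal.
\end{theorem}

So the second alternative always holds, and Theorem~\ref{thm:orig} follows.

\paragraph{The mechanism.}
Let $S$ be a downward closed class of ordinals and $V_S$ the corresponding
part of the cumulative hierarchy. A set theorist finds an elementary
substructure $V_\rho$ of $V_S$ by repeating one operation $\omega$ times: for
each true existential statement about the parameters collected so far, go
up to the least level that has a witness. This takes Replacement, because
the least level is only described and we need it as a term.

But the description of that level is a predicate, namely ``no witness has
appeared yet'', and a predicate \emph{is} a term. It defines a downward
closed class of ordinals shorter than $S$. So if we are converting such
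classes into sets by well-founded recursion, the recursive calls supply
exactly the terms that the hull needs. Either the hull $\rho$ is all of
$S$, and $S$ has been converted in its turn, or $V_\rho$ is an element of
$V_S$, and then $\rho$ is worldly. The first outcome cannot occur every
time, because the class of all ordinals is not a set.

\paragraph{Earlier work.}
The source of the strength is Carneiro's discovery: accessibility on a
large carrier eliminates into types, a recursive call can be indexed by a
proof, and the value of one call can index further calls. Calling at all
formulas at once, so as to avoid a choice, is also an idea of
\cite{carneiro26}, and Section~8 of that paper suggests, without proof,
enlarging the supply of labels in $\omega$ rounds. The set theory we use is
classical. It consists of the Tarski--Vaught test \cite{tarskivaught57},
the closure under witnesses of least rank from the reflection theorem of
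Montague and L\'evy \cite{montague61,levy60}, and the fact that a level
which is elementary in a higher level models $\ZF$ \cite{montaguevaught59}.
What is new here is to recurse on the predicates themselves and to take
the hull as the step.

\paragraph{Formalization.}
The proof in \cite{carneiro26} has been checked by Lean, and ours has not.
We therefore write out the terms and their universes.
Sections~\ref{sec:sets} and~\ref{sec:zf} are standard background, with
proofs, and the argument itself is in Sections~\ref{sec:hull}
and~\ref{sec:rec}.

\section{Trees, ordinals and levels}\label{sec:sets}

\paragraph{The type theory.}
We have an impredicative $\Prop$, the universes $\Type_0:\Type_1$, and
inductive types \cite{carneiro19}. Types in $\Type_0$ are called
\emph{small}. A subtype $\{i:I\mid P\,i\}$ of a small type is small, whatever
the proposition $P\,i$ quantifies over. Excluded middle,
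$\forall p{:}\Prop.\ p\vee\neg p$, is a hypothesis throughout. Like the
elimination of $\exists$, it is applied only when the goal is a proposition. To
\emph{construct} something means to give a term for it.

An element is \emph{accessible} for a relation $\lhd$ if all its
predecessors are; this defines an inductive proposition $\Acc$. If
$X:\Type_1$, every element of $X$ is accessible, and $C:X\to\Type_1$, then
the eliminator of $\Acc$, with motive $\lambda x\,\_.\ C\,x$, gives a term of type
\begin{equation}\label{eq:rec}
\bigl(\Pi x.\ (\Pi y.\ y\lhd x\to C\,y)\to C\,x\bigr)\ \to\ \Pi x.\ C\,x.
\end{equation}
We shall use it once, and we shall not need its computation rule.

\paragraph{Sets.}
A \emph{set} is an element of the inductive type $\V:\Type_1$ generated by
$\tree\,I\,t$, for $I:\Type_0$ and $t:I\to\V$. If $x=\tree\,I\,t$, write
$\bar x$ for $I$ and $x_i$ for $t\,i$. Equality of sets is defined
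recursively, and membership from it:
\[x\approx y:=(\forall i\,\exists j.\ x_i\approx y_j)\wedge(\forall j\,\exists i.\ x_i\approx y_j),
\qquad x\in y:=\exists j.\ x\approx y_j.\]
Structural induction shows that $\approx$ is an equivalence relation.
Unfolding the definitions then shows that $\in$ respects $\approx$ and that
sets with the same elements are related by $\approx$. To justify
$\in$-induction for a predicate, show by structural induction on $x$ that it
holds of every $y\approx x$. In particular $x\notin x$.

A \emph{class} is a predicate $\V\to\Prop$ that respects $\approx$. We use $\in$
and $\subseteq$ for classes too, and regard a set as the class of its
elements when convenient. For a family $t$ over a small type $I$, a class
$P$ and a set $x$, the terms
\begin{align*}
\textstyle\bigcup_{i:I}t_i&:=\tree\ (\Sigma i{:}I.\ \overline{t_i})\ (\lambda(i,j).\ (t_i)_j),\\
\{z\in x\mid P\,z\}&:=\tree\ \{i:\bar x\mid P\,x_i\}\ (\lambda i.\ x_i),\\
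\Pow(x)&:=\tree\ (\bar x\to\Prop)\ \bigl(\lambda p.\ \tree\ \{i:\bar x\mid p\,i\}\ (\lambda i.\ x_i)\bigr)
\end{align*}
have the elements that their notation indicates. Finite index types give
$\emptyset$ and $\{x,y\}$, hence $x\cup y$ and $x^+:=x\cup\{x\}$. The index type $\N$
gives $\omega$, the set of the iterated successors of $\emptyset$.

\paragraph{Ordinals.}
An \emph{ordinal} is a transitive set whose elements are transitive. The
class $\Ord$ of ordinals is closed under elements, successors and unions of
small families, and it contains $\emptyset$ and $\omega$. Greek letters
$\alpha,\beta,\gamma,\delta,\mu,\rho$ denote ordinals. We write $\alpha<\beta$ for $\alpha\in\beta$, and
$\alpha\le\beta$ for $\alpha<\beta\vee\alpha\approx\beta$.

\begin{lemma}\label{lem:ord}
Any two ordinals satisfy $\alpha<\beta$, $\alpha\approx\beta$ or $\beta<\alpha$; hence $\alpha\le\beta$ iff
$\alpha\subseteq\beta$. A nonempty class has an $\in$-minimal element; hence a
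nonempty class of ordinals has a least element.
\end{lemma}
\begin{proof}
Use induction on $\alpha$, with an inner induction on $\beta$. If some $\delta\in\alpha$ is
not in $\beta$, the outer hypothesis gives $\beta\le\delta$, so $\beta<\alpha$. If some
$\delta\in\beta$ is not in $\alpha$, the inner one gives $\alpha\le\delta$, so $\alpha<\beta$. Otherwise
$\alpha\approx\beta$. A class without a minimal element is empty by $\in$-induction.
\end{proof}

\paragraph{Levels.}
Define $V_x:=\bigcup_{i:\bar x}\Pow(V_{x_i})$ by structural recursion. By
induction this operation respects $\approx$, so $y\in V_\alpha$ iff $y\subseteq V_\beta$ for
some $\beta<\alpha$. A \emph{segment} is a class $S$ of ordinals such that
$\beta\le\alpha\in S$ implies $\beta\in S$. Each ordinal is a segment, and so is
$\Ord$. We extend the notation for levels to segments by letting $V_S$ be
the class with
\[y\in V_S\iff\exists\alpha\in S.\ y\subseteq V_\alpha.\]

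\begin{lemma}\label{lem:levels}
Let $S$ be a segment.
\begin{enumerate}
\item If $\alpha\subseteq S$ then $V_\alpha\subseteq V_S$, and if $\alpha\in S$ then $V_\alpha\in V_S$.
\item $V_S$ is transitive and closed under subsets.
\item $\alpha\in V_\beta$ iff $\alpha<\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) and closure under subsets are immediate from the definition. If
$y\subseteq V_\alpha$ with $\alpha\in S$, then $y\subseteq V_S$ by (1), which is transitivity.
For (3) use induction on $\beta$: we have $\alpha\in V_\beta$ iff $\alpha\subseteq V_\delta$ for some
$\delta<\beta$, iff $\alpha\subseteq\delta$ for some $\delta<\beta$, iff $\alpha<\beta$.
\end{proof}

\section{\texorpdfstring{$\ZF$}{ZF} and its natural models}\label{sec:zf}

\paragraph{Satisfaction.}
First-order formulas, built from $\in$, $=$, $\bot$, $\to$ and $\forall$, form a
small inductive type. For a class $M$ and a finite list $\vec a$ of values
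for the free variables of $\varphi$, the proposition $M\models\varphi(\vec a)$ is
defined by recursion on $\varphi$, reading $=$ as $\approx$ and restricting $\forall$ to
$M$. It respects $\approx$ in the parameters. By excluded middle the derived
connectives and $\exists$ have their usual meaning, and the usual induction on
derivations shows that the classical Hilbert calculus is sound for
nonempty $M$. So to prove $\Con(\ZF)$, the underivability of $\bot$, it is
enough to show that there is a model.

\begin{definition}
An ordinal $\rho$ is \emph{worldly} if it is a limit, $\omega<\rho$, and for all
$a,\vec p\in V_\rho$ and every formula $\psi(x,y,\vec p)$ that over $V_\rho$
relates each $x\in a$ to at most one $y$, the image
$\{y\in V_\rho\mid\exists x\in a.\ V_\rho\models\psi(x,y,\vec p)\}$ is an element of $V_\rho$.
\end{definition}

\begin{lemma}\label{lem:model}
If $\rho$ is worldly, then $V_\rho$ is a model of $\ZF$.
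\end{lemma}
\begin{proof}
Given $x,y\in V_\rho$, take $\alpha<\rho$ with $x,y\subseteq V_\alpha$. Then $\bigcup x\subseteq V_\alpha$,
both $\{x,y\}$ and $\Pow(x)$ are included in $V_{\alpha^+}$, and $\alpha^+<\rho$. So
$V_\rho$ is closed under union, pairing and power set. By
Lemma~\ref{lem:levels} it is transitive, is closed under subsets, and
contains $\omega$. Any class with these properties satisfies the axioms other
than Replacement. Extensionality and Foundation follow from transitivity
and Lemma~\ref{lem:ord}; Separation holds because satisfaction of a formula
is a class; and the remaining axioms are witnessed by the sets just listed.
Replacement is the last clause of the definition.
\end{proof}

\paragraph{Elementary substructures.}
For classes $M\subseteq N$, write $M\elem N$ if $M$ and $N$ satisfy the same
formulas with parameters in $M$.

\begin{lemma}[Tarski--Vaught]\label{lem:tv}
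Let $M\subseteq N$. Suppose that whenever $\vec a\in M$ and
$N\models\exists y\,\varphi(y,\vec a)$, some $b\in M$ has $N\models\varphi(b,\vec a)$. Then
$M\elem N$.
\end{lemma}
\begin{proof}
By induction on formulas, where only $\forall y\,\varphi$ needs an argument. If it
holds in $N$, it holds in $M$ by the induction hypothesis. If it fails in
$N$, the assumption for $\neg\varphi$ gives a counterexample $b\in M$, which by
the induction hypothesis is a counterexample in the sense of $M$.
\end{proof}

\begin{lemma}[Montague--Vaught]\label{lem:mv}
If $S$ is a segment, $\omega<\rho\in S$ and $V_\rho\elem V_S$, then $\rho$ is worldly.
\end{lemma}
\begin{proof}
The set $V_\rho$ is an element of $V_S$, and we use it twice as a witness.

Let $\beta<\rho$. Then $\beta\in V_\rho$, so $\exists y\,(\beta\in y)$ holds in $V_S$ and
therefore in $V_\rho$. Thus $\beta\in y\subseteq V_\delta$ for some $y$ and some $\delta<\rho$, and
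$\beta<\delta$ by Lemma~\ref{lem:levels}(3). Hence $\rho$ is a limit.

Let $a,\vec p\in V_\rho$. Each $x\in a$ is in $V_\rho$, so by elementarity, if
$\psi(x,y,\vec p)$ has a solution $y$ in $V_S$, it has one that lies in
$V_\rho$. Therefore
\[\exists b\ \forall x{\in}a\ \bigl(\exists y\,\psi(x,y,\vec p)\to\exists y{\in}b\ \psi(x,y,\vec p)\bigr)\]
holds in $V_S$, with $b=V_\rho$. So it holds in $V_\rho$, with some $b\in V_\rho$.
If $\psi$ is functional on $a$ over $V_\rho$, its image is a subset of this $b$,
and so belongs to $V_\rho$.
\end{proof}

\section{The hull of a segment}\label{sec:hull}

Segments are predicates, so we can write one down without having a set
with the same elements. This section shows that if we have such sets for
all the segments below $S$, given by a function, then we can construct an
elementary level of $V_S$.

\begin{definition}
Let $\Seg:\Type_1$ be the subtype of $\V\to\Prop$ consisting of the segments.
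For $S,T:\Seg$ put
\begin{align*}
T\lhd S&:=\exists\alpha\in S.\ \forall z.\ (z\in\alpha\leftrightarrow z\in T)&&:\Prop,\\
\Rep(S)&:=\{x:\V\mid\forall z.\ (z\in x\leftrightarrow z\in S)\}&&:\Type_1.
\end{align*}
\end{definition}

The proposition $T\lhd S$ only asserts that a set with the elements of $T$
exists in $S$. An element of $\Rep(T)$ is such a set, as data.

\begin{lemma}[hull]\label{lem:hull}
From an ordinal $\gamma$, a segment $S$ and a function
$f:\Pi T{:}\Seg.\ T\lhd S\to\Rep(T)$, one can construct an ordinal $\rho$ with
\[\gamma^+\cap S\ \subseteq\ \rho\ \subseteq\ S\qquad\text{and}\qquad V_\rho\elem V_S.\]
\end{lemma}
\begin{proof}
For a set $x$, let $Q(x)$ be the type of pairs $q=(\varphi,\vec\imath\,)$, where
$\varphi$ is a formula and $\vec\imath$ is a list of indices of $V_x$, such that
$V_S\models\exists y\,\varphi(y,\vec a)$ for the corresponding list $\vec a$ of elements
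of $V_x$. This is a subtype of a small type, so it is small. Call $b$ a
\emph{witness} for $q$ if $b\in V_S$ and $V_S\models\varphi(b,\vec a)$, and define the
class
\[T_q:=\{\alpha\in S\mid\text{no witness for $q$ is a subset of $V_\alpha$}\}.\]
It is a segment because the levels increase.

We claim that $T_q\lhd S$. There is a witness for $q$, so there is a least
$\mu\in S$ such that some witness is a subset of $V_\mu$, and the elements of
$T_q$ are exactly those of $\mu$. The claim is a proposition, so its proof
may use this $\mu$. Apply $f$ to $T_q$ and to that proof, and let
$\mu_q:\V$ be the set returned. Then $q\mapsto\mu_q$ is a function, and
$\mu_q\approx\mu$. In particular,
\begin{equation}\label{eq:mu}
\mu_q\in S,\quad\text{and some witness for $q$ is a subset of $V_{\mu_q}$.}
\end{equation}
Now define, by recursion on $\N$,
\[\rho_0:=\{\alpha\in\gamma^+\mid\alpha\in S\},\qquad
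\rho_{n+1}:=\rho_n\cup\bigcup_{q:Q(\rho_n)}\mu_q^+,\qquad
\rho:=\bigcup_{n:\N}\rho_n.\]
All these unions have small index types. By \eqref{eq:mu} and induction,
each $\rho_n$ is an ordinal included in $S$. So $\rho$ is one too, and
$V_\rho\subseteq V_S$.

It remains to check the hypothesis of Lemma~\ref{lem:tv}. Let
$\vec a\in V_\rho$ and $V_S\models\exists y\,\varphi(y,\vec a)$. The list $\vec a$ is finite
and the $\rho_n$ increase, so $\vec a\in V_{\rho_n}$ for some $n$. By induction on
the list, there is a list $\vec\imath$ of indices of $V_{\rho_n}$ that names
$\vec a$ up to $\approx$. Then $q=(\varphi,\vec\imath\,)$ is in $Q(\rho_n)$, so $\mu_q<\rho$,
and the witness in \eqref{eq:mu} belongs to $V_\rho$.
\end{proof}

\paragraph{Example.}
The one construction covers successors and limits. If $S$ is $\delta^+$, the
formula ``$y$ is not an element of anything'' has the witness $V_\delta$ in
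$V_S$, and no witness that belongs to $V_\delta$. So $\mu_q\approx\delta$, and $\rho_1$ is
already $\delta^+$. If $S$ is $\omega+\omega$ and $\gamma$ is $\omega$, the formulas ``$y$ is
the $k$th successor of $a$'', with the parameter $a=\omega$, give
$\mu_q\approx\omega+k$, and again $\rho_1$ exhausts $S$.

\section{The recursion}\label{sec:rec}

\begin{lemma}\label{lem:acc}
Every segment is accessible for $\lhd$.
\end{lemma}
\begin{proof}
We show by $\in$-induction on $x$ that every segment $T$ with the same
elements as $x$ is accessible. A predecessor of $T$ has the same elements
as some $\alpha\in x$, so the induction hypothesis makes it accessible, and
hence $T$ is accessible. For an arbitrary segment $S$, each predecessor has
the same elements as some set, so $S$ is accessible as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be an ordinal. Replacing it by $\gamma\cup\omega$, we may assume $\omega\le\gamma$.
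Suppose, for a contradiction, that no ordinal above $\gamma$ is worldly. We
construct a term of type
\begin{equation}\label{eq:step}
\Pi S{:}\Seg.\ \bigl(\Pi T{:}\Seg.\ T\lhd S\to\Rep(T)\bigr)\to\Rep(S).
\end{equation}
Given $S$ and $f$, let $\rho$ be the ordinal of Lemma~\ref{lem:hull}.

First, $\rho\notin S$. For suppose $\rho\in S$. Then $\gamma<\rho$, since otherwise
$\rho\in\gamma^+\cap S\subseteq\rho$. So $\rho$ is worldly by Lemma~\ref{lem:mv}, against
our assumption. It follows that $S\subseteq\rho$, because an $\alpha\in S$ outside $\rho$
would give $\rho\le\alpha$ and thus $\rho\in S$. We also have $\rho\subseteq S$. The term $\rho$,
paired with the proof of these two inclusions, is the required element of
$\Rep(S)$.

By Lemma~\ref{lem:acc} we may apply \eqref{eq:rec} to \eqref{eq:step},
which yields a term of type $\Pi S{:}\Seg.\ \Rep(S)$. Its value at $\Ord$ is a
set whose elements are exactly the ordinals. That set is transitive and
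has transitive elements, so it is an element of itself, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orig}]
Theorem~\ref{thm:main} gives a worldly $\rho$, and $V_\rho$ models $\ZF$ by
Lemma~\ref{lem:model}. This is alternative (2), and $\Con(\ZF)$ follows by
soundness. (The consequence recorded in (1) also holds: the class of all
sets has the closure properties used in Lemma~\ref{lem:model}, with
Separation for all classes, and the hypothesis of (1) is second-order
Replacement.)
\end{proof}

\section{Discussion}

\paragraph{Data and proofs.}
Beyond the operations of Section~\ref{sec:sets} and the definition of
satisfaction, the data in the argument are the type $Q(x)$, the predicate
$T_q$, the sets $\mu_q$, $\rho_n$ and $\rho$, and the recursion on
\eqref{eq:step}. None is defined by cases on a proposition or by opening an
existential quantifier. Those steps occur only inside proofs, such as that
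of $T_q\lhd S$ and the second component of the element of $\Rep(S)$. We
never assert that two predicates or two functions are equal, nor that $f$
gives equal results on equivalent arguments: the type $\Rep(T)$ says all
that we need about them. So no extensionality axiom and no quotient is
involved.

\paragraph{What has been removed.}
Sections~\ref{sec:hull} and~\ref{sec:rec}, with the two classical lemmas on
elementarity, take the place of Sections~3 to~5 of \cite{carneiro26} and of
the coding in its Section~6. There are three reasons for the saving.
\begin{itemize}
\item A node of the recursion is its own specification. So there are no
  labels, paths, target assignments or coherence conditions, and
  correctness is part of the type of the recursion.
\item The calls are indexed by a small type of formulas and parameters. So
  nothing is coded as a set, no ranks of codes are estimated, and no
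  cofinal map or least bound on its parameters has to be found.
\item The class of all ordinals is itself a node. So there is no gluing of
  trees, no proof of Replacement for $\V$, and no second model.
\end{itemize}

\paragraph{What is left open.}
We do not decide whether alternative (1) is provable. It implies (2) by the
usual reflection argument, which is why (2) can be expected to hold
outright; our proof reaches (2) without passing through (1). As noted in
\cite{carneiro26}, the double negation of excluded middle is enough for
$\Con(\ZF)$, since the conclusion is negative. The question raised there,
whether the hypothesis can be dropped altogether, is not answered by our
argument, which uses it to compare ordinals and to find the least level
with a witness.

\paragraph{AI disclosure.}
The proof and the text were produced by an AI model. They have not been
checked with a proof assistant.

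\end{document}
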